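\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of the displacement exponent for\\
loop-erased random walk on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of K.~Hattori's theorems that loop-erased random walk
extends to the infinite pre-Sierpi\'nski gasket, that all moments of its
displacement are governed by one explicit exponent, and that it obeys a law of
the iterated logarithm. A count of spanning forests shows how a crossing of a
triangle splits into two or three smaller crossings. The asymptotics then follow
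from the first two moments of the length of a crossing.
\end{abstract}

\noindent\textit{MSC2020:} 60G50, 60F15, 60J80, 28A80.

\section{Introduction}

Run a simple random walk until it reaches a target, and delete each loop at the
moment it closes. The resulting self-avoiding path is Lawler's loop-erased random
walk (LERW) \cite{Lawler}. A basic question is how the number of its steps
compares with the distance it covers. For ${\mathbb Z}^2$ and ${\mathbb Z}^3$, see
\cite{Kenyon} and \cite{Shiraishi}.

On the Sierpi\'nski gasket the question was answered by Hattori \cite{H}, whose
three theorems we reprove here. Let $F_N$ be the pre-Sierpi\'nski gasket with side
$2^N$ and corners $O,a_N,b_N$, and let $Y_N$ be the LERW on $F_N$ from $O$ to
$a_N$.

\begin{thm}\label{t:ext}
The walks on the finite gaskets extend to an infinite self-avoiding random path
$X$ on $\bigcup_N F_N$. Precisely, the law of $X$ up to its exit from $F_N$ is the
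mixture \eqref{e:mix} of LERWs across $F_N$, and for each $n$ the first $n$ steps
of $Y_M$ converge in law to those of $X$ as $M\to\infty$.
\end{thm}

Put $\lambda=(20+\sqrt{205})/15=2.28\ldots$ and $\nu=\log2/\log\lambda$, and write
$|\cdot|$ for the Euclidean norm.

\begin{thm}\label{t:mom}
For each $s>0$ there are $C_1(s),C_2(s)\in(0,\infty)$ such that
\[
C_1(s)\,n^{s\nu}\le E[\,|X(n)|^s\,]\le C_2(s)\,n^{s\nu}\qquad(n\ge1).
\]
\end{thm}

\begin{thm}\label{t:lil}
Let $\psi(n)=n^\nu(\log\log n)^{1-\nu}$. There are non-random
$C_3,C_4\in(0,\infty)$ such that, almost surely,
\[
C_3\le\limsup_{n\to\infty}\frac{|X(n)|}{\psi(n)}\le C_4 .
\]
\end{thm}

The proof in \cite{H} is built on the `erasing-larger-loops-first' (ELLF)
construction of Hattori and Mizuno \cite{HM}. It uses the limit laws of the scaled
exit times, the convergence of their Laplace transforms to entire functions, an
exponential Tauberian theorem, and a conditional Borel--Cantelli lemma. We use
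none of these. A bound on the mean and the second moment of a crossing time gives
one tail estimate, which contains both upper bounds. The lower bound in
Theorem~\ref{t:mom} is Markov's inequality. For the lower bound in
Theorem~\ref{t:lil} we go down through the scales until the path is straight on a
long block of them, and then apply Chebyshev's inequality once. Beyond basic
probability and linear algebra, we quote only the matrix-tree theorem and the
description of LERW by uniform spanning trees.

The ingredients have the following sources. Dhar and Dhar \cite{DD} used the two
kinds of forests of Section~\ref{s:split} to find the matrix \eqref{e:M} and the
value of $\lambda$. Shinoda, Teufl and Wagner \cite{STW} developed this
decomposition into a multi-type branching process and obtained the scaling limit
of LERW, which was found independently in \cite{HM}. We prove the small part of
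this structure that we need. The way we estimate small exit times follows the
treatment of Galton--Watson trees by M\"orters and Ortgiese \cite{MO}: an
exponential Chebyshev bound in one direction, and minimal branching followed by a
law of large numbers in the other. Constructing $X$ from a stationary mixture is
the idea of \cite{H}. It is known that ELLF and chronological erasure give the
same law (see \cite{HM,STW}, and \cite{Cao} for a general result of this kind). We
nevertheless check directly that our $X$ is the walk of \cite{H}.

Section~\ref{s:def} fixes the notation and Section~\ref{s:split} proves the
splitting rule. Section~\ref{s:exit} estimates the exit times.
Theorem~\ref{t:ext} is proved in Section~\ref{s:ext}, and
Theorems~\ref{t:mom} and~\ref{t:lil} in Section~\ref{s:proof}.

\section{Paths and forests on the pre-Sierpi\'nski gaskets}\label{s:def}

\subsection{The graphs}

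Let $O=(0,0)$, $a_N=2^N(\frac12,\frac{\sqrt3}2)$ and $b_N=2^N(1,0)$. Let $F_0$ be
the triangle graph on $O,a_0,b_0$, and set
\[
F_{N+1}=F_N\cup(F_N+a_N)\cup(F_N+b_N).
\]
The copies of $F_N$ from which the larger graphs are assembled are the
\textbf{cells of level $N$}. A cell of level $N+1$ consists of three cells of
level $N$, which meet pairwise at the midpoints of its sides. Every permutation of
the corners of a cell is induced by a symmetry of the cell.

\subsection{Paths and crossings}

Let $\Gamma_N$ be the set of self-avoiding paths in $F_N$ from $O$ to $a_N$ or
$b_N$. Suppose that $w\in\Gamma_M$ with $M\ge N$, or that $w$ is an infinite
self-avoiding path from $O$. The \textbf{exit time} $\tau_N$ is the number of
initial steps of $w$ along edges of $F_N$, and $w|_N\in\Gamma_N$ is $w$ stopped at
$\tau_N$. Clearly $\tau_N\ge2^N$. After time $\tau_N$ the path uses no edge of
$F_N$: it would have to re-enter through the remaining one of $a_N,b_N$, and would
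then be trapped. All edges outside $F_N$ lie on the far side of the line $a_Nb_N$.
Hence
\begin{equation}\label{e:geo}
|w(n)|\le2^N\ \ (n\le\tau_N),\qquad |w(\tau_N)|=2^N,\qquad
|w(n)|\ge2^{N-1}\ \ (n\ge\tau_N).
\end{equation}

Let $R$ be a non-empty set of vertices in a finite connected graph. An $R$-forest
is a spanning forest with exactly one vertex of $R$ in each component. We quote
two classical theorems, each applied to the graph with $R$ identified to a point.
\begin{itemize}
\item[(K)] (Kirchhoff.) The number of $R$-forests is the determinant of the graph
Laplacian with the rows and columns of $R$ removed.
\item[(W)] (Pemantle \cite{Pemantle}, Wilson \cite{Wilson}.) In a uniform
$R$-forest, the path from a vertex $x$ to $R$ is distributed as the loop erasure
of a simple random walk started at $x$ and stopped on $R$.
\end{itemize}

Consider a cell of level $N$ with corners $x,y,z$. A \textbf{crossing of level
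$N$} from $x$ to $y$ is a random path of one of two types.
\begin{itemize}
\item[$\T$:] the path from $x$ to $y$ in a uniform spanning tree of the cell;
\item[$\Sp$:] the path from $x$ to $y$ in a uniform spanning forest with two
components, one containing $x$ and $y$, the other containing $z$.
\end{itemize}
By (W), type $\T$ is the LERW from $x$ to $y$. Type $\Sp$ is the LERW from $x$ to
$\{y,z\}$, conditioned to end at $y$. At level $0$, type $\Sp$ takes one step,
while type $\T$ takes one step with probability $2/3$ and two steps otherwise.

\section{Loop erasure by spanning forests}\label{s:split}

For a cell of level $N$, let $f_1$ be the number of spanning trees, $f_2$ the
number of forests in the definition of type $\Sp$, and $f_3$ the number of
$\{x,y,z\}$-forests.

\begin{lem}\label{l:ratio}
$f_1f_3=3f_2^2$.
\end{lem}

\begin{proof}
By (K), the block of the Laplacian indexed by the non-corner vertices has
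determinant $f_3$ (the empty determinant is $1$). Its Schur complement is a
$3\times3$ matrix with zero row sums, invariant under permutations of the corners.
So it has diagonal entries $2\gamma$ and off-diagonal entries $-\gamma$ for some
$\gamma$. Now (K) with $R=\{y,z\}$ gives $2f_2=2\gamma f_3$, and (K) with
$R=\{z\}$ gives $f_1=3\gamma^2f_3$.
\end{proof}

In a cell of level $N+1$ with corners $x,y,z$, let $u,v,v'$ be the midpoints of
$xy,xz,yz$.

\begin{prp}[splitting rule]\label{p:split}
A crossing of level $N+1$ from $x$ to $y$ can be sampled as follows. Draw a word
from the row of its type in the table
\[
\begin{array}{c|cccccccc}
 &\T\T&\Sp\T&\T\Sp&\Sp\Sp&\Sp\T\T&\T\T\Sp&\Sp\Sp\T&\T\Sp\Sp\\ \hline
\T&2/6&1/6&1/6&0&1/6&1/6&0&0\\
\Sp&3/10&2/10&2/10&1/10&0&0&1/10&1/10
\end{array}
\]
Take the route $x,u,y$ if the word has two letters, and $x,v,v',y$ if it has
three. Fill the legs of the route with independent crossings of level $N$, whose
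types are the successive letters.
\end{prp}

\begin{proof}
Cut the forest that defines the crossing into its pieces in the three subcells
$\Delta_x,\Delta_y,\Delta_z$ at $x,y,z$. Every component of a piece contains a
corner of its subcell. Label a piece $\circ$ if it is connected, $*$ if it has
three components, and $p$ if it has two components and cuts off the corner $p$
from the other two. Whether three such pieces glue to a forest of the required
kind depends only on their labels. Given the labels, the pieces are therefore
independent and uniform. The admissible labels are these:
\[
\begin{array}[t]{ccc|c|c}
\multicolumn{5}{c}{\mbox{type }\T}\\
\Delta_x&\Delta_y&\Delta_z&\mbox{word}&\mbox{forests}\\ \hline
\circ&\circ&v\mbox{ or }v'&\T\T&2f_1^2f_2\\
v&\circ&\circ&\Sp\T&f_1^2f_2\\
\circ&v'&\circ&\T\Sp&f_1^2f_2\\
u&\circ&\circ&\Sp\T\T&f_1^2f_2\\
\circ&u&\circ&\T\T\Sp&f_1^2f_2
\end{array}
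\qquad\quad
\begin{array}[t]{ccc|c|c}
\multicolumn{5}{c}{\mbox{type }\Sp}\\
\Delta_x&\Delta_y&\Delta_z&\mbox{word}&\mbox{forests}\\ \hline
\circ&\circ&*&\T\T&f_1^2f_3\\
v&\circ&z\mbox{ or }v'&\Sp\T&2f_1f_2^2\\
\circ&v'&z\mbox{ or }v&\T\Sp&2f_1f_2^2\\
v&v'&\circ&\Sp\Sp&f_1f_2^2\\
u&\circ&z&\Sp\Sp\T&f_1f_2^2\\
\circ&u&z&\T\Sp\Sp&f_1f_2^2
\end{array}
\]
To see that the lists are complete, count edges: if the forest has $k$ components,
its pieces have $k+3$ in total. For a tree, exactly one piece is disconnected, and
it must cut off a midpoint. For type $\Sp$ the total is five, and the pieces in
$\Delta_x,\Delta_y$ can cut off only midpoints. The label $*$ on $\Delta_z$ forces
$(\circ,\circ)$ on $(\Delta_x,\Delta_y)$, and the label $\circ$ forces $(v,v')$.
Otherwise exactly one of $\Delta_x,\Delta_y$ cuts off a midpoint. All four choices
are possible if $\Delta_z$ has label $z$, but only one keeps $z$ apart from $x$
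and $y$ if it has label $v$ or $v'$.

In each line, the path from $x$ to $y$ follows the stated route. Its leg in a
subcell is a crossing of type $\T$ if the label is $\circ$, and of type $\Sp$
otherwise. This gives the words. Normalizing the counts, with
$f_1^2f_3=3f_1f_2^2$ from Lemma~\ref{l:ratio}, gives their probabilities.
\end{proof}

From now on we generate a crossing $w$ of $F_M$ from $O$ by applying this rule at
levels $M,M-1,\dots,1$ in turn. Let $\G_N$ be the $\sigma$-field generated by the
words drawn at levels above $N$. It grows as $N$ decreases. \emph{Given $\G_N$,
the path $w$ is a concatenation of at least $2^{M-N}$ independent crossings of
level $N$, of known types, and the first of them is $w|_N$.}

\section{Estimates for the exit times}\label{s:exit}

In this section the path is a crossing of $F_M$ from $O$, with $M$ at least as
large as every level mentioned. The estimates are uniform in $M$, in the type and
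in the end point.

\begin{prp}\label{p:two}
There are constants $0<c\le C$ such that the length $\ell$ of a crossing of level
$N$, of either type, satisfies
\[
E[\ell]\ge c\lambda^N,\qquad E[\ell^2]\le C^2\lambda^{2N}.
\]
In particular $E[\tau_N]\le C\lambda^N$.
\end{prp}

\begin{proof}
Counting letters in Proposition~\ref{p:split}, we find that the mean lengths for
types $\T$ and $\Sp$ are the entries of
\begin{equation}\label{e:M}
\mathbf M^N\begin{pmatrix}4/3\\1\end{pmatrix},\qquad
\mathbf M=\begin{pmatrix}5/3&2/3\\6/5&1\end{pmatrix}.
\end{equation}
The positive matrix $\mathbf M$ has trace $8/3$ and determinant $13/15$, so its
larger eigenvalue is $\lambda$. Comparison with a positive eigenvector shows that
both means lie in $[c\lambda^N,c'\lambda^N]$ for some $c,c'>0$.

Let $q_N$ be the larger of the two second moments. Given the word, a length of
level $N+1$ is a sum of at most three independent lengths of level $N$. Thus
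$q_{N+1}\le3q_N+6(c'\lambda^N)^2$. Since $3<\lambda^2$, the sequence
$q_N/\lambda^{2N}$ is bounded.
\end{proof}

Put $\theta=c/C^2$ and $\kappa=c^2/(2C^2)\le1/2$. The next two propositions say
that a fast exit is unlikely at a given level, but likely at one of many levels.

\begin{prp}\label{p:rare}
For all $N,m,n\ge0$,
\[
P[\tau_{N+m}\le n]\le\exp\bigl(\theta n\lambda^{-N}-\kappa2^m\bigr).
\]
\end{prp}

\begin{proof}
Since $e^{-t}\le1-t+t^2/2$ for $t\ge0$, a length $\ell$ of level $N$ satisfies
\[
E[\exp(-\theta\lambda^{-N}\ell)]\le1-\theta c+\theta^2C^2/2=1-\kappa\le e^{-\kappa}.
\]
Given $\G_N$, the time $\tau_{N+m}$ is a sum of at least $2^m$ independent such
lengths. So $E[\exp(-\theta\lambda^{-N}\tau_{N+m})]\le\exp(-\kappa2^m)$, and
Markov's inequality finishes the proof.
\end{proof}

\begin{prp}\label{p:fast}
Let $m\ge1$ and $J=2^{2^m}$. With probability at least
$1-\exp(-(4/3)^{2^m})-2^{-m}$, some $j\in\{1,\dots,J\}$ satisfies
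\begin{equation}\label{e:fast}
\tau_{jm}\le2C\cdot2^m\lambda^{(j-1)m}.
\end{equation}
\end{prp}

\begin{proof}
Let $A_j\in\G_{(j-1)m}$ be the event that $w|_{jm}$ consists of exactly $2^m$
crossings of level $(j-1)m$. This requires $2^m-1$ words to have two letters, and
each does so with conditional probability at least $2/3$. Hence
$P[A_j\mid\G_{jm}]\ge p:=(2/3)^{2^m}$. The events $A_{j+1},\dots,A_J$ belong to
$\G_{jm}$, so the probability that no $A_j$ occurs is at most
\[
(1-p)^J\le e^{-pJ}=\exp(-(4/3)^{2^m}).
\]

Let $B_j$ be the event that $j$ is the \emph{largest} index in $\{1,\dots,J\}$ for
which $A_j$ occurs. Then $B_j\in\G_{(j-1)m}$. Given $\G_{(j-1)m}$, on $B_j$ the
time $\tau_{jm}$ is a sum of $2^m$ independent terms, each with mean and standard
deviation at most $C\lambda^{(j-1)m}$. By Chebyshev's inequality,
\eqref{e:fast} then fails with conditional probability at most $2^{-m}$. Sum over
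the disjoint events $B_j$.
\end{proof}

\section{Extension to the infinite gasket}\label{s:ext}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Let $\mu_N^1,\mu_N^2$ be the laws of the crossings of $F_N$ of type $\T$ from $O$
to $a_N$ and to $b_N$. Let $\mu_N^3,\mu_N^4$ be the same for type $\Sp$. In the
splitting rule, the first letter gives the type of the first leg. That leg ends on
the side $xy$ exactly when the word has two letters. Hence under $\mu^i_{N+1}$ the
law of $w|_N$ is $\sum_j\Pi_{ij}\mu_N^j$, where
\[
\Pi=\frac1{30}\begin{pmatrix}15&5&5&5\\5&15&5&5\\15&3&9&3\\3&15&3&9\end{pmatrix}.
\]
The vector $\pi=(9,9,5,5)/28$ satisfies $\pi\Pi=\pi$. Therefore the measures
\begin{equation}\label{e:mix}
\mu_N=\frac9{28}(\mu_N^1+\mu_N^2)+\frac5{28}(\mu_N^3+\mu_N^4)
\end{equation}
on the finite sets $\Gamma_N$ are consistent under $w\mapsto w|_N$. By
Kolmogorov's extension theorem there is an infinite self-avoiding random path $X$,
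unique in law, such that $X|_N$ has law $\mu_N$ for every $N$.

By (W), $Y_M$ has law $\mu_M^1$, so $Y_M|_N$ has law
$\sum_j(\Pi^{M-N})_{1j}\mu_N^j$. As $\Pi$ is a positive stochastic matrix, this
tends to $\mu_N$ as $M\to\infty$. Choosing $N$ with $2^N\ge n$ gives the
convergence of the first $n$ steps.
\end{proof}

\noindent\textbf{Remark.}
We verify that $X$ is the walk of \cite{H}. Nothing else depends on this remark.
(The infinite graph in \cite{H} also contains the mirror image of $\bigcup_NF_N$,
but the walk defined there never enters it.)

ELLF produces two laws $\hat P_N,\hat P'_N$ on paths from $O$ to $a_N$. At level
$0$ they are the one-step and the two-step path. We recall two facts about them
from \cite[Section~2]{HM}. The first comes from the definition of ELLF and the
Markov property. To sample $\hat P_{N+1}$ or $\hat P'_{N+1}$, magnify a sample of
$\hat P_1$ or $\hat P'_1$, respectively, by $2^N$. Then replace its passages through
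the cells independently, using $\hat P_N$ for a one-step passage and $\hat P'_N$ for
a two-step passage. The second fact is the first two rows of the following table,
in which a path on $F_1$ is coded by its numbers of steps in successive cells.
\[
\begin{array}{c|cccccccccc}
 &11&21&12&22&112&211&111&121&122&221\\ \hline
30\,\hat P_1&15&4&4&1&1&1&4&0&0&0\\
90\,\hat P'_1&10&11&11&4&4&4&16&20&5&5\\
54\,Q_1&20&7&7&2&2&2&8&4&1&1
\end{array}
\]
Here $Q_N=\frac23\hat P_N+\frac13\hat P'_N$.

In Proposition~\ref{p:split}, replace each $\Sp$ by $1$, and each $\T$
independently by $1$ or $2$ with probabilities $\frac23,\frac13$. The rows $\Sp$
and $\T$ become exactly $\hat P_1$ and $Q_1$. By the first fact, $\hat P_{N+1}$ and
$Q_{N+1}$ are therefore sampled by drawing a word from these rows and inserting
$\hat P_N$ for each $\Sp$ and $Q_N$ for each $\T$. This is the splitting rule.
Since $\hat P_0=\mu_0^3$ and $Q_0=\mu_0^1$, induction gives $\hat P_N=\mu_N^3$ and
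$Q_N=\mu_N^1$. Consequently
\[
\tfrac9{28}\mu_N^1+\tfrac5{28}\mu_N^3=\tfrac{11}{28}\hat P_N+\tfrac3{28}\hat P'_N,
\]
and likewise for paths ending at $b_N$. So \eqref{e:mix} is the measure (5.1) of
\cite{H}.

\section{Proofs of Theorems \ref{t:mom} and \ref{t:lil}}\label{s:proof}

Each $X|_M$ is a mixture of crossings, so the estimates of Section~\ref{s:exit}
hold for the exit times of $X$. We use $\lambda^\nu=2$ and $0<\nu<1$ throughout.
Put $B=4(1+\theta)/\kappa$.

\begin{prp}\label{p:tail}
For all integers $n\ge1$ and real $h\ge1$,
\[
P\Bigl[\,\max_{k\le n}|X(k)|>B\,n^\nu h^{1-\nu}\Bigr]\le e^{-h}.
\]
\end{prp}

\begin{proof}
If $h\ge n$ the event is empty, because $|X(k)|\le k$ and $B\ge1$. Otherwise let
$N$ and $m$ be the least integers with $\lambda^N\ge n/h$ and
$\kappa2^m\ge(1+\theta)h$. Both are positive, and by minimality
\[
2^{N+m}\le2(n/h)^\nu\cdot2(1+\theta)h/\kappa=B\,n^\nu h^{1-\nu}.
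\]
By \eqref{e:geo} the event implies $\tau_{N+m}\le n$. By Proposition~\ref{p:rare}
this has probability at most $\exp(\theta h-(1+\theta)h)=e^{-h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mom}]
\emph{Lower bound.} For $n\ge2C$, let $N\ge0$ be the largest integer with
$2C\lambda^N\le n$. Proposition~\ref{p:two} and Markov's inequality give
$P[\tau_N>n]\le1/2$. So by \eqref{e:geo}, with probability at least $1/2$,
\[
|X(n)|\ge2^{N-1}\ge\tfrac14\,(n/2C)^\nu .
\]
For $1\le n<2C$ we have $|X(n)|\ge1\ge\frac14(n/2C)^\nu$ surely, as $X(n)\ne O$.
Thus $C_1(s)=\frac12\,4^{-s}(2C)^{-s\nu}$ works.

\emph{Upper bound.} By Proposition~\ref{p:tail}, the variable
$(|X(n)|/Bn^\nu)^{1/(1-\nu)}$ is stochastically dominated by one plus a standard
exponential variable. Hence
\[
E[\,|X(n)|^s\,]\le B^sn^{s\nu}\int_0^\infty(1+h)^{s(1-\nu)}e^{-h}\,dh .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lil}]
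\emph{Upper bound.} Apply Proposition~\ref{p:tail} with $2^k$ in place of $n$ and
$h=2\log k$. The probabilities $k^{-2}$ are summable. So almost surely, for all
large $k$ and all $n\in[2^{k-1},2^k]$,
\[
|X(n)|\le B(2n)^\nu(2\log k)^{1-\nu}=2B\,n^\nu(\log k)^{1-\nu}.
\]
Since $\log k\sim\log\log n$, we may take $C_4=2B$.

\emph{Lower bound.} Let $m\ge3$ and $J=2^{2^m}$. Suppose that \eqref{e:fast} holds
for some $j\le J$, and put $n=\tau_{jm}\ge2^m$. The graph $F_{Jm}$ has $3^{Jm+1}$
edges, so $\log n\le2Jm$ and
\[
\log\log n\le2^m\log2+\log(2m)\le2^m .
\]
Together with \eqref{e:fast} and \eqref{e:geo}, this gives
\[
\psi(n)\le\bigl(2C\cdot2^m\lambda^{(j-1)m}\bigr)^\nu\,2^{m(1-\nu)}
=(2C)^\nu\,2^{jm}=(2C)^\nu\,|X(n)| .
\]
By Proposition~\ref{p:fast}, the probability of the event
\[
\bigl\{\,|X(n)|\ge(2C)^{-\nu}\psi(n)\mbox{ for some }n\ge2^m\bigr\}
\]
therefore tends to $1$ as $m\to\infty$. These events decrease in $m$, so their
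intersection has probability $1$. We may take $C_3=(2C)^{-\nu}$.
\end{proof}

\end{document}
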